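\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}(\PP,\QQ)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Deterministic Total Variation Distance in Near-Linear Time\\ via Zonotope Compression That Tensorizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates, within a factor of $1+\eps$, the total variation distance between two mixtures of product distributions over $[q]^n$ with $K$ components in total. It runs in time
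$nq\,(K\log(2nq)/\eps)^{O(K/\log K)}$.
The previous deterministic bound, due to Fu, is $\widetilde O_K(nq(n/\eps)^{2K})$. Our time is near-linear in the input size for fixed $K$ and $\eps$, its exponent is sublinear in $K$, and for fixed $\eps$ it is polynomial up to $K=O(\log n)$. The method extends to mixtures of Markov chains. With randomness it takes time $nq\cdot\mathrm{poly}(K,\log(2nq),1/\eps)$.

We do not obtain a deterministic algorithm polynomial in $K$. We prove that even a dependence of $2^{K^{o(1)}}$ would imply superpolynomial lower bounds for depth-two threshold circuits. We also prove that deterministic polynomial-time $\ell_1$ coresets, which Fu asked for, do not exist under a nondeterministic hardness hypothesis for random $k$-SAT.
\end{abstract}

\section{Introduction}
The \emph{total variation distance (TV-distance)} of two distributions $\PP,\QQ$ on a finite set $\Omega$ is
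\[
\dtv=\frac12\sum_{x\in\Omega}|\PP(x)-\QQ(x)|.
\]
We are interested in estimating it to relative error when $\Omega$ is too large to enumerate.

\begin{problem}[Relative approximation of TV-distance]\label{prob}
\leavevmode
\begin{itemize}
\item \textbf{Input}: Succinct descriptions of $\PP$ and $\QQ$, and $\eps\in(0,1)$.
\item \textbf{Output}: A value $\hat d$ with $\hat d\le\dtv\le(1+\eps)\hat d$.
\end{itemize}
\end{problem}

Exact computation is $\#\mathsf P$-hard already for product distributions over $[q]^n$ \cite{BGM23}. In that case Problem~\ref{prob} has a randomized polynomial-time algorithm \cite{FGJW23}, recently made linear \cite{ABG26}. It also has a deterministic algorithm, roughly quadratic in $n$, that covers Markov chains as well \cite{FLL24}. For mixtures with $K$ components, Feng, Fu, Yang, and Zhang \cite{FFYZ26} gave a randomized algorithm with running time $(nq)^{O(K)}/\eps^2$. Bhattacharyya, Cormode, Fu, and Meel \cite{BCFM26} made the dependence on $K$ polynomial by sampling $\ell_1$ coresets; their running time is cubic in $n$.

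The best deterministic algorithm for mixtures, and the work closest to ours, is that of Fu \cite{Fu26}. It writes the TV-distance as the support function of a $K$-dimensional zonotope, which it compresses after every coordinate. Its running time $\widetilde O_K(nq(n/\eps)^{2K})$ has two causes. Each compression uses a net of all directions in $\R^K$, and the errors of the $n$ compressions add up. We remove both.

\paragraph{Computational model}
Our algorithms use the real-arithmetic model of \cite{Fu26}. Arithmetic, comparisons, square roots and exponentiation have unit cost, and the inverse square root of an $r\times r$ positive definite matrix costs $O(r^3)$. As in that paper, we do not bound bit lengths. The notation $O(\cdot)$ hides absolute constants only, and $\log$ is to base two. We put
\[
W=\frac{K\log(2nq)}{\eps}.
\]

Our main result concerns \emph{mixtures of product distributions}
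\[
\PP=\sum_{s=1}^{k_1}\alpha^{(s)}\bigotimes_{i=1}^n\PP^{(s)}_i,\qquad
\QQ=\sum_{t=1}^{k_2}\beta^{(t)}\bigotimes_{i=1}^n\QQ^{(t)}_i
\]
over $[q]^n$, given by their weights and marginals. The number $K=k_1+k_2\ge2$ is part of the input.

\begin{theorem}[Mixtures of product distributions]\label{thm:prod}
There is a deterministic algorithm that solves Problem~\ref{prob} for mixtures of product distributions in time $nq\,W^{O(K/\log K)}$.
\end{theorem}

For fixed $K$ and $\eps$ this is optimal up to logarithmic factors, since $\Omega(nq)$ input entries must be read \cite{ABG26}. To our knowledge, no deterministic near-linear bound was known even for $K=2$. We have not optimized the constant in the exponent, so the bounds of \cite{FLL24,Fu26} can be smaller when $K$ is small and $\eps$ is polynomially small in $n$.

The bound of \cite{Fu26} is superpolynomial as soon as $K$ is unbounded. In contrast, applying $\ln z\le cz^{1/c}$ with $c=\Theta(K/\log K)$ bounds our running time by $2^{O(K)}\eps^{-O(K/\log K)}(nq)^{1.01}$. Direct substitution in Theorem~\ref{thm:prod} also gives the following.

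\begin{corollary}
Let $1/\eps\le\log^{O(1)}(nq)$. Then Problem~\ref{prob} for mixtures of product distributions can be solved deterministically in polynomial time if $K=O(\log(nq))$, and in time $(nq)^{1+o(1)}$ if $K=o(\log(nq))$.
\end{corollary}

Our second result allows each component to be an $n$-step \emph{Markov chain} on $[q]$, given by an initial distribution and $n-1$ transition matrices. The previous deterministic bound for this model is $\widetilde O_K(nq^2(n/\eps)^{2K})$ \cite{Fu26}.

\begin{theorem}[Mixtures of Markov chains]\label{thm:mc}
Problem~\ref{prob} for mixtures of Markov chains can be solved deterministically in time $nq^3\,W^{O(K/\log K)}$, and also in time $q^2\log(2q)\,(Kn/\eps)^{O(K/\log K)}$.
\end{theorem}

The same analysis makes the randomized algorithm of \cite{BCFM26} near-linear in $n$, at the cost of a larger polynomial in $K/\eps$.

\begin{theorem}[Randomized variant]\label{thm:rand}
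Problem~\ref{prob} can be solved with probability at least $0.99$ in time $nq\,W^{O(1)}$ for mixtures of product distributions, and in time $nq^3\,W^{O(1)}$ for mixtures of Markov chains.
\end{theorem}

One would most like a deterministic algorithm that is polynomial in $K$ too. We do not achieve this. The last two results show what it would entail; both are stated for Turing machines with rational inputs. Here $\mathsf{MAJ}\circ\mathsf{MAJ}$ and $\mathsf{THR}\circ\mathsf{THR}$ denote depth-two circuits of majority gates and of arbitrary linear threshold gates.

\begin{theorem}[Circuit lower bounds from faster algorithms]\label{thm:circ}
Suppose that Problem~\ref{prob} for mixtures of product distributions with $q=2$ can be solved deterministically in time $2^{K^{o(1)}}(I/\eps)^{O(1)}$, where $I$ is the input length. Then $\mathsf{NEXP}$ does not have polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ circuits.
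\end{theorem}

To our knowledge this lower bound is open. The reduction needs only $\eps\ge K^{-O(1)}$, and in that regime our dependence on $K$ is $2^{O(K)}$.

An \emph{$\eta$-coreset} of $g_1,\dots,g_m\in\R^d$ is a weight vector $w\ge0$ such that $\sum_xw_x|\ip y{g_x}|$ is within a factor $1\pm\eta$ of $\sum_x|\ip y{g_x}|$ for all $y\in\R^d$. Its size is the number of nonzero weights. Coresets of size $O(d/\eta^2)$ exist \cite{RR26}, and slightly larger ones can be sampled efficiently \cite{CP15}. Fu asks whether polynomial-size coresets can be found in deterministic polynomial time. (A deterministic construction of $\ell_p$ coresets was announced in \cite{CDFS26}; we have not been able to verify it and do not use it.)

\begin{theorem}[Refutations from deterministic coresets]\label{thm:sat}
Let $c\ge1$ be an integer. Suppose that a deterministic polynomial-time algorithm finds $\eta$-coresets of size at most $(d/\eta)^c$. Then for every fixed $k\ge3$, with probability $1-o(1)$, a random $k$-CNF with $n$ variables and $n^{2c+1}$ clauses has a polynomial-time verifiable certificate of unsatisfiability.
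\end{theorem}

The exponent $2c+1$ does not depend on $k$, whereas known certificates need $n^{k/2-O(1)}$ clauses \cite{FKO06,GKM22}. The random $k$-SAT hypothesis \cite{DS16} asserts that for every $C$ there is a $k$ for which formulas with $n^C$ clauses are hard to refute. Under its nondeterministic version (see \cite{LRZ26}), the answer to Fu's question is negative.

\paragraph{Open problems}
Theorem~\ref{thm:circ} does not address running times of the form $f(K)\,\mathrm{poly}(n,q,1/\eps)$, and we do not know whether the exponent of $1/\eps$ can be made independent of $K$. It is also open whether $q^3$ can be lowered to $q^2$ in the near-linear bound for Markov chains.

\section{Technical Overview}
\subsection{From TV-distance to Products of Zonotopes}
A finite indexed family $\G=(g_x)$ in $\R^d$ generates the zonotope $\sum_x[-g_x,g_x]$, whose support function is
\[
\sigma_\G(y)=\sum_x|\ip y{g_x}|.
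\]
We write $\odot$ for the coordinatewise product and $\G\star\HH=(g\odot h)_{g\in\G,h\in\HH}$. For weights $w\ge0$, the \emph{reweighting} $w\G$ consists of the vectors $w_xg_x$ with $w_x>0$.

For mixtures of product distributions, let $\G_i$ contain one vector in $\R^K$ for each $v\in[q]$, listing the probability of $x_i=v$ under each component. With $\gamma=(\alpha^{(1)},\dots,\alpha^{(k_1)},-\beta^{(1)},\dots,-\beta^{(k_2)})$ we have, as in \cite{Fu26},
\begin{equation}\label{eq:tv}
2\dtv=\sigma_{\G_1\star\cdots\star\G_n}(\gamma).
\end{equation}
We evaluate this product along a balanced binary tree and replace every intermediate family by a small reweighting. Bottom-up compression along a tree also appears in \cite{Fu26,BCFM26}. What is new is the compression step and its analysis.

\subsection{Compressing Without a Net}
After normalization and rounding, it suffices to halve a set of points in $\mathbb Z^d$ while preserving all of its Fourier coefficients. We cannot afford to examine the frequencies one at a time. Instead we borrow the bucketing of the Blum--Kalai--Wasserman algorithm for learning parities \cite{BKW03}.

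Subtracting points that agree on $O(d/\log d)$ coordinates clears those coordinates, so about $\frac12\log d$ rounds clear all of them. Each round is one application of Cauchy--Schwarz, as in \cite{Vio09}. At the end, a single explicit polynomial in the signs bounds every Fourier coefficient, and we make that polynomial small. The rounds raise the required accuracy to the power $O(\sqrt d)$, which is within our budget.

\subsection{Errors That Do Not Accumulate}
An $\eta$-coreset for each of $n$ factors only guarantees error about $n\eta$. But suppose a reweighting preserves the sum of the vectors. Then it makes no error in a direction $y$ for which all $\ip y{g_x}$ have the same sign. We split each family into logarithmically many layers and preserve the sum in each. The error is then controlled by a \emph{fluctuation}, which measures how much this factor can affect the sign of $\PP-\QQ$.

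We show that the fluctuations of all factors sum to at most $W^{O(1)}\dtv$, however small $\dtv$ is. Components that are far apart in Hellinger distance can be analyzed separately. A signed combination of nearby components is close, in relative terms, to a polynomial of degree $W^{O(1)}$. Markov's inequality for polynomials then bounds its total fluctuation.

\section{The Compression Framework}
We use the following consequence of $\ell_1$ Lewis weights \cite{Lew78,CP15}. It is \cite[Lemma~3.4]{Fu26}, with the operation count from Appendix~A of that paper.

\begin{lemma}\label{lem:lewis}
Let $g_1,\dots,g_m\in\R^d$ span a subspace $E$ of dimension $r\ge1$. In time $m\log(m+2)d^{O(1)}$ one can deterministically compute an isomorphism $A:E\to\R^r$ such that
$\|z\|_2\le\sum_x|\ip z{Ag_x}|\le2\sqrt r\,\|z\|_2$ for all $z\in\R^r$.
\end{lemma}

Summing over the standard basis gives $\sum_x\|Ag_x\|_2\le2r^{3/2}$. Moreover, each $y\in\R^d$ determines linearly a vector $z\in\R^r$ with $\ip y{g_x}=\ip z{Ag_x}$ for all $x$, and $\|z\|_2\le\sum_x|\ip y{g_x}|$.

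\subsection{Balancing All Fourier Coefficients}
\begin{lemma}\label{lem:signs}
Let $d\ge2$ and $p,R\ge1$ be integers and let $\delta\in(0,1/2]$. There is an integer $2\le N\le(dpR/\delta)^{O(d/\log d)}$ with the following property. Given $a^{(i)}_x\in\{-R,\dots,R\}^d$ for $x\in[N]$ and $i\in[p]$, one can deterministically find, in time $(dpR/\delta)^{O(d/\log d)}$, signs $s\in\{\pm1\}^N$ such that
\[
\Big|\frac1N\sum_{x}s_x\,e^{\mathrm i\ip\omega{a^{(i)}_x}}\Big|\le\delta\qquad\text{for all }i\in[p],\ \omega\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $h=\lceil\frac12\log d\rceil$, and partition $[d]$ into sets $I_1,\dots,I_h$ of size at most $\lceil d/h\rceil$. Put $\delta_0=\delta$ and $\delta_{j+1}=\delta_j^2/8$, and set
\[
D=\lceil p/\delta_h\rceil,\qquad B=(2^hR+1)^{\lceil d/h\rceil},\qquad N=4^hBD^2.
\]
Since $h2^h=O(\sqrt d\log d)=O(d/\log d)$, both $N$ and $D^h$ are at most $(dpR/\delta)^{O(d/\log d)}$.

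Fix $i$ and omit it from the notation. For $j=0,\dots,h$ we construct \emph{items of level $j$}. An item $u$ is a tuple of $2^j$ distinct indices in $[N]$, together with an integer vector $a(u)$ that vanishes on $I_1\cup\dots\cup I_j$ and has $\|a(u)\|_\infty\le2^jR$. There will be at most $ND^j$ items of level $j$, and each index will occur in at most $(2D)^j$ of them. The items of level $0$ are the indices $x$ with their vectors $a_x$.

For $j<h$, sort the items of level $j$ into at most $B$ buckets according to the restriction of $a(u)$ to $I_{j+1}$. From each bucket, repeatedly remove a \emph{group} of $D$ items with pairwise disjoint index sets, chosen greedily. When the greedy choice fails, every remaining item of the bucket contains one of at most $D2^j$ indices. Thus at most $D2^j(2D)^j$ items per bucket are left over. For each ordered pair $u\ne v$ in a common group, create the item $(u,v)$ of level $j+1$ with vector $a(u)-a(v)$. All the stated properties carry over to level $j+1$.

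For signs $s$ and a frequency $\omega$, put
\[
z_u=e^{\mathrm i\ip\omega{a(u)}}\prod_{x\in u}s_x,\qquad
\Delta_j=\frac1{ND^j}\sum_{u\text{ of level }j}z_u.
\]
The leftover items contribute at most $4^jBD/N\le1/D$ to $|\Delta_j|$. There are at most $ND^{j-1}$ groups $G$, and $z_{(u,v)}=z_u\overline{z_v}$. Cauchy--Schwarz therefore gives
\[
\Big|\frac1{ND^j}\sum_G\sum_{u\in G}z_u\Big|^2
\le\frac1{ND^{j+1}}\sum_G\Big|\sum_{u\in G}z_u\Big|^2
\le\frac1D+\Delta_{j+1}.
\]
So $\Delta_{j+1}$ is real and at least $-1/D$, and
\begin{equation}\label{eq:cs}
|\Delta_j|\le\frac1D+\sqrt{\frac1D+\Delta_{j+1}}.
\end{equation}

At level $h$ all vectors are zero. Hence $\Delta_h=\Delta_h^{(i)}$ does not depend on $\omega$, and it is an explicit multilinear polynomial in $s$ without constant term. The method of conditional expectations finds $s$ with $\sum_i\Delta_h^{(i)}\le0$. Then $\Delta^{(i)}_h\le p/D\le\delta_h$ for every $i$.

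If $\Delta_{j+1}\le\delta_{j+1}$, then \eqref{eq:cs} gives $|\Delta_j|\le\delta_{j+1}+\sqrt{2\delta_{j+1}}\le\delta_j$. By downward induction, $|\Delta_0|\le\delta$ for all $i$ and $\omega$. The running time is polynomial in $dpND^h$.
\end{proof}

We next apply the standard halving procedure for $\eps$-approximations \cite{CM96}.

\begin{lemma}\label{lem:measure}
Let $\mu$ be a probability vector on $[m]$, let $u_x^{(i)}$ ($x\in[m]$, $i\in[p]$) lie in the unit ball of $\R^d$, $d\ge2$, and let $\delta\in(0,1/2]$. In time $m\log(m+2)(dp/\delta)^{O(d/\log d)}$ one can deterministically find $\mu'\ge0$, of total mass at most $1$ and with $(dp/\delta)^{O(d/\log d)}$ nonzero entries, such that
\[
\Big|\sum_x(\mu'_x-\mu_x)\,\phi\big(\ip z{u^{(i)}_x}\big)\Big|\le\delta
\]
for all $i\in[p]$, all $\|z\|_2\le1$, and both $\phi(t)=|t|$ and $\phi(t)=t$.
\end{lemma}

\begin{proof}
Let $R=\lceil8\sqrt d/\delta\rceil$. Round each $u_x^{(i)}$ coordinatewise toward zero to $a^{(i)}_x/R$, with $a_x^{(i)}$ integral. This changes the displayed sum by at most $\delta/4$. On $[-\pi,\pi]$ we have
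\[
|t|=\frac\pi2-\frac4\pi\sum_{k\text{ odd},\,k>0}\frac{\cos kt}{k^2},
\]
and the absolute values of the coefficients sum to $\pi$. On $[-1,1]$ we have $t=|t+2|-2$. Since $\pi+2<6$, it suffices to preserve every sum $\sum_x\mu_xe^{\mathrm i\ip\omega{a_x^{(i)}}}$ to within $\delta/8$.

By sorting, merge indices whose $p$ rounded vectors all coincide. This leaves $m'\le\min\{m,(2R+1)^{pd}\}$ indices. Let $T=\lceil\log(16m'/\delta)\rceil\le(dp/\delta)^{O(1)}$. Replace each $x$ by $\lfloor2^T\mu_x\rfloor$ copies of weight $2^{-T}$, which loses mass at most $\delta/16$.

Take $N$ from Lemma~\ref{lem:signs} with accuracy $\delta/(16T)$, and proceed in rounds. In each round, split the current copies into batches of size $N$, and move the fewer than $N$ remaining copies to the output with their current weights. In each batch, compute the signs, keep the smaller sign class, and double its weights.

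A round does not increase the total mass, and it changes each Fourier sum by at most $\delta/(16T)$. The number of current copies at least halves. So batches occur in at most $T$ rounds, and the output has at most $(T+1)N$ copies. The total number of batches is $O(m/\delta)$.
\end{proof}

\subsection{Zonotope Compression}
The case $p=1$ of the next theorem is a deterministic $\ell_1$ coreset whose size and construction time have exponent $O(d/\log d)$. The exponent in \cite{Fu26} is $d$.

\begin{theorem}[Simultaneous compression]\label{thm:core}
Let $\G^{(1)},\dots,\G^{(p)}$ be families in $\R^d$, $d\ge2$, all indexed by $[m]$, and let $\eta\in(0,1)$. In time $m\log(m+2)(dp/\eta)^{O(d/\log d)}$ one can deterministically find $w\ge0$ with $(dp/\eta)^{O(d/\log d)}$ nonzero entries such that, for all $i$ and $y$,
\[
\sum_xw_xg^{(i)}_x=\sum_xg_x^{(i)}
\qquad\text{and}\qquad
|\sigma_{w\G^{(i)}}(y)-\sigma_{\G^{(i)}}(y)|\le\eta\,\sigma_{\G^{(i)}}(y).
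\]
\end{theorem}

\begin{proof}
Let $\hat g_x\in\R^{pd}$ be the concatenation of $g^{(1)}_x,\dots,g_x^{(p)}$. Discard the indices with $\hat g_x=0$; we may assume that some remain. Apply Lemma~\ref{lem:lewis} to the $\hat g_x$, obtaining $A$ and $r\le pd$. Put
\[
S=\sum_x\|A\hat g_x\|_2\in[1,2r^{3/2}],\qquad
\mu_x=\frac{\|A\hat g_x\|_2}S,\qquad
u_x=\frac{A\hat g_x}{\|A\hat g_x\|_2}.
\]
For each $i$ there is a computable subspace $V_i\subseteq\R^r$ of dimension at most $d$ such that every $y$ has a $z\in V_i$ with
\begin{equation}\label{eq:z}
\ip y{g^{(i)}_x}=S\mu_x\ip z{u_x}\ \text{ for all }x,\qquad\|z\|_2\le\sigma_{\G^{(i)}}(y).
\end{equation}
Set $\lambda=\eta/(4S)$ and $\delta=\lambda/(S^2\sqrt r)$. Apply Lemma~\ref{lem:measure} to the orthogonal projections of the $u_x$ onto $V_1,\dots,V_p$ and onto the $r$ coordinate axes, written in orthonormal bases and padded with zeros. Let $\mu'$ be the result.

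It remains to restore the sum exactly. The vector $e=\sum_x(\mu_x-\mu'_x)u_x$ has norm at most $\sqrt r\delta$. The matrix $C=\sum_x\mu_xu_xu_x^T$ satisfies
\[
z^TCz\ge\Big(\sum_x\mu_x|\ip z{u_x}|\Big)^2\ge\|z\|_2^2/S^2.
\]
So the numbers $c_x=\ip{u_x}{C^{-1}e}$ satisfy $|c_x|\le\lambda$ and $\sum_x\mu_xc_xu_x=e$. Hence $\xi_x=\mu_x(\lambda+(1-\lambda)c_x)$ is nonnegative, has total mass at most $2\lambda$, and satisfies
\[
\sum_x\big((1-\lambda)\mu'_x+\xi_x\big)u_x=\sum_x\mu_xu_x.
\]
Carath\'eodory's elimination takes time $mr^{O(1)}$ to replace $\xi$ by some $\xi'\ge0$ with at most $r+1$ nonzero entries, the same mass, and the same value of $\sum_x\xi_xu_x$.

Let $w_x=((1-\lambda)\mu'_x+\xi'_x)/\mu_x$. Then $\sum_xw_x\hat g_x=\sum_x\hat g_x$. By \eqref{eq:z}, the error in direction $y$ is at most $S\|z\|_2(\delta+\lambda+2\lambda)\le\eta\,\sigma_{\G^{(i)}}(y)$. Finally $1/\delta\le32(pd)^5/\eta$, which gives the size and time bounds.
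\end{proof}

\subsection{Compression That Tensorizes}\label{sec:tensor}
The following theorem is what the applications use. The procedure sees one factor at a time, yet its cost depends only logarithmically on the number of factors.

\begin{theorem}[Tensorization]\label{thm:tensor}
Let $K\ge2$ and $n,m\ge1$ be integers, let $\eps\in(0,1)$, and put $V=K\ln(3nm)/\eps$. There is a deterministic procedure with the following properties. It maps each nonempty family $\G$ of at most $m$ vectors in $\R^K_{\ge0}$ to a nonempty reweighting $\widetilde\G$ with $V^{O(K/\log K)}$ vectors, in time $|\G|\,V^{O(K/\log K)}$. For any $r\le n$ such families and every $\gamma\in\R^K$,
\[
e^{-\eps}\,\sigma_{\G_1\star\cdots\star\G_r}(\gamma)
\le\sigma_{\widetilde\G_1\star\cdots\star\widetilde\G_r}(\gamma)
\le e^{\eps}\,\sigma_{\G_1\star\cdots\star\G_r}(\gamma).
\]
\end{theorem}

Fix $K,n,m,\eps$ for the rest of this section. Call a family $\G$ in $\R^K_{\ge0}$ \emph{stochastic} if $|\G|\le m$ and $\sum_xg_x=\one$. Each coordinate of a stochastic family is a probability distribution. Let
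\[
\rho_\G(k,l)=\sum_x\big(\sqrt{g_{x,k}}-\sqrt{g_{x,l}}\big)^2\le2,
\]
so that $\sqrt{\rho_\G}$ obeys the triangle inequality. The \emph{balls} of $\G$ are the sets $\{l':\rho_\G(k,l')\le\rho_\G(k,l)\}$ for $k,l\in[K]$. There are at most $K^2$ of them.

Let $\tau=1/(2n)$. A nonempty set $U\subseteq[K]$ defines the \emph{reference distribution}
\begin{equation}\label{eq:nu}
\nu_x=\frac{1-\tau}{|U|}\sum_{k\in U}g_{x,k}+\frac\tau{|\G|}\ \ge\ \frac1{2nm}.
\end{equation}
For $y\in\R^K$ put $t=\ip y\one$ and $Y_x=\ip y{X_x}$, where $X_x=g_x/\nu_x-\one$. Then $\ip y{g_x}=\nu_x(t+Y_x)$. The \emph{fluctuation} of $\G$ in direction $y$ is
\[
\Phi^U_\G(y)=\sum_x\nu_x\,\psi(t,Y_x),\qquad\text{where }\ \psi(t,Y)=\frac{Y^2}{|t|+|Y|},\quad\psi(0,0)=0.
\]
The function $\psi$ is a Huber-type loss. The next lemma is related to outlier removal \cite{DV04} and to multiscale sparsification of such losses \cite{JLLS24}.

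\begin{lemma}[Layers]\label{lem:layers}
Let $\G$ be stochastic and let $U\subseteq[K]$ be nonempty. In time $|\G|\,V^{O(1)}$ one can partition the indices of $\G$ into at most $\ell=2+\log(nm)$ layers with the following property. For each layer $L$ and each $y$, if $\ip y{g_x}$ takes both a positive and a negative value on $L$, then
\[
\sum_{x\in L}|\ip y{g_x}|\le25K^3\,\Phi^U_\G(y).
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of indices not yet assigned to a layer. If $X_x=0$ on $S$, then no sign change occurs on $S$, and we make it the last layer. Otherwise apply Lemma~\ref{lem:lewis} to $(\nu_xX_x)_{x\in S}$ and remove the layer
\[
L=\{x\in S:\|AX_x\|_2\le4K^{3/2}/\nu(S)\}.
\]
Since $\sum_{x\in S}\nu_x\|AX_x\|_2\le2K^{3/2}$, we have $\nu(L)\ge\nu(S)/2$. By \eqref{eq:nu}, there are at most $\ell$ layers.

Fix $y$, and let $b=\sum_{x\in S}\nu_x|Y_x|/\nu(S)$. By Lemma~\ref{lem:lewis}, $|Y_x|\le4K^{3/2}b$ on $L$. If $t+Y_x$ takes both signs on $L$, then $|Y_x|>|t|$ for some $x\in L$, so $|t|<4K^{3/2}b$. Now
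\[
\sum_{x\in L}|\ip y{g_x}|\le\nu(S)(|t|+b),\qquad
\Phi^U_\G(y)\ge\frac{\nu(S)\,b^2}{|t|+b},
\]
where the second inequality is Cauchy--Schwarz on $S$. The ratio of the two bounds is at most $(1+4K^{3/2})^2\le25K^3$.
\end{proof}

\paragraph{The procedure}
Given a stochastic $\G$ and a tolerance $\eta$, compute the layers for every ball $U$ of $\G$. Apply Theorem~\ref{thm:core}, with $d=K$, to the following $p\le K^2(\ell+1)$ families:
\begin{itemize}
\item for each layer $L$ of each ball, the family equal to $g_x$ for $x\in L$ and to $0$ elsewhere;
\item for each $k<l$, the scalars $(\sqrt{g_{x,k}}-\sqrt{g_{x,l}})^2$, padded with zeros.
\end{itemize}
Return $\widetilde\G=w\G$.

All sums are preserved, so $\widetilde\G$ is stochastic and $\rho_{\widetilde\G}=\rho_\G$. A layer on which $\ip y{g_x}$ does not change sign contributes no error in direction $y$. Lemma~\ref{lem:layers} handles the other layers. Thus, for every ball $U$ of $\G$ and every $y$,
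\begin{equation}\label{eq:local}
|\sigma_{\widetilde\G}(y)-\sigma_\G(y)|\le\zeta\,\Phi^U_\G(y),\qquad\text{where }\zeta=25K^3\ell\eta.
\end{equation}

The analysis needs two facts about products, both proved in Appendix~\ref{app}. In both, $\G_1,\dots,\G_r$ are stochastic, $r\le n$, and $\G=\G_1\star\cdots\star\G_r$. We write $\rho_j=\rho_{\G_j}$ and $\rho=\sum_j\rho_j$. For $C\subseteq[K]$, the vector $\gamma_C$ agrees with $\gamma$ on $C$ and is zero elsewhere. Set
\[
H=(3nm)^K,\qquad\theta=4K+2\ln(4KH^2/\eps)=O(V).
\]

\begin{lemma}[Separation]\label{lem:sep}
Suppose that $[K]$ is partitioned into clusters, and that $\rho(k,l)>\theta$ whenever $k$ and $l$ lie in different clusters. Then, for every $\gamma$,
\[
e^{-\eps/2}\sum_C\sigma_\G(\gamma_C)\le\sigma_\G(\gamma)\le\sum_C\sigma_\G(\gamma_C).
\]
\end{lemma}

\begin{lemma}[Total fluctuation]\label{lem:fluct}
Let $\emptyset\ne C\subseteq U_j\subseteq[K]$ for $j\in[r]$, and suppose that $\sum_j\max_{k,l\in U_j}\rho_j(k,l)\le a$. Let $\G_{-j}$ be the $\star$-product of all factors except $\G_j$, with the empty product equal to $\{\one\}$. Put
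\[
\mathcal F_j=\sum_{g\in\G_{-j}}\Phi^{U_j}_{\G_j}(\gamma_C\odot g).
\]
Then $\sum_j\mathcal F_j\le\Lambda\,\sigma_\G(\gamma_C)$, where $\Lambda=O\big((K^2a+K\ln(3nm))^3\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
A nonnegative family with sum $s$ can be written as $g_x=s\odot g'_x$ with $(g'_x)$ stochastic: divide coordinate $k$ by $s_k$ if $s_k>0$, and use the uniform distribution otherwise. We compute the weights for $(g'_x)$ and apply them to $(g_x)$. The vectors $s$ can be absorbed into $\gamma$, so we may assume that all the families are stochastic.

Let $\Lambda=V^{O(1)}$ be the bound of Lemma~\ref{lem:fluct} for $a=4K^3\theta$. Choose $\eta=V^{-O(1)}$ such that $\zeta\Lambda(1+\ln n)\le\eps/4$. The size and time bounds follow from Theorem~\ref{thm:core} and Lemma~\ref{lem:layers}.

For the analysis only, let the clusters be the connected components of the graph on $[K]$ that joins $k$ and $l$ when $\rho(k,l)\le\theta$. Fix a cluster $C$ and some $k\in C$. The triangle inequality for $\sqrt\rho$ gives $\rho(k,l)\le K^2\theta$ for all $l\in C$. Let $U_j$ be the smallest ball of $\G_j$ centered at $k$ that contains $C$. Then
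\[
\sum_j\max_{l,l'\in U_j}\rho_j(l,l')\le4\sum_j\sum_{l\in C}\rho_j(k,l)\le a.
\]

We replace the factors by their compressions one at a time. Compression preserves each $\rho_j$, so Lemma~\ref{lem:fluct} applies, with the same sets $U_j$, to every intermediate product. Suppose that $u$ factors are still uncompressed, and let $\sigma$ be the current support function at $\gamma_C$. One of these $u$ factors, say $\G_j$, has $\mathcal F_j\le\Lambda\sigma/u$. Replace that one. Since $\sigma=\sum_{g\in\G_{-j}}\sigma_{\G_j}(\gamma_C\odot g)$, inequality \eqref{eq:local} shows that $\sigma$ changes by at most $\zeta\mathcal F_j\le\zeta\Lambda\sigma/u$.

As $\zeta\Lambda\le1/4$ and $\sum_{u\le r}1/u\le1+\ln n$, the value at $\gamma_C$ changes in total by a factor in $[e^{-\eps/2},e^{\eps/2}]$. The original and the compressed product have the same $\rho$. Applying Lemma~\ref{lem:sep} to both and summing over the clusters completes the proof.
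\end{proof}

\section{Applications}
Let $J=1+\lceil\log n\rceil$. We use Theorem~\ref{thm:tensor} with tolerance $\eps'=\eps/(4J)$ and $m=\lceil Z^{cK}\rceil$, where $Z=nqK/\eps\ge2$ and $c$ is a large absolute constant. Let $M$ be the resulting bound on the size of a compressed family. Then $M\le Z^{O(K\log c)}$, so $qM^2\le m$ when $c$ is large enough. With $c$ fixed, we have $V=W^{O(1)}$ and $M=W^{O(K/\log K)}$.

In each application we compute a number $\Psi$ within a factor $e^{\pm\eps/4}$ of $2\dtv$, and return $\hat d=\frac12e^{-\eps/4}\Psi$. This solves Problem~\ref{prob}, because $e^{\eps/2}\le1+\eps$.

\subsection{Mixture of Product Distributions}
\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Start with the list $\G_1,\dots,\G_n$ from \eqref{eq:tv}. While the list has more than one family, perform the following round.
\begin{enumerate}
\item Compress every family by Theorem~\ref{thm:tensor}.
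\item Pair up consecutive families and replace each pair by its $\star$-product. An unpaired family is kept.
\end{enumerate}
Let $\Psi$ be the support function of the final family at $\gamma$.

Every family has at most $\max\{q,M^2\}\le m$ vectors, so Theorem~\ref{thm:tensor} applies. Consider the support function at $\gamma$ of the product of the whole list. Step~1 changes it by a factor $e^{\pm\eps'}$, and Step~2 does not change it. There are at most $J$ rounds, so $\Psi$ has the required accuracy. There are $O(n)$ compressions in total, which take time $n(q+M^2)W^{O(K/\log K)}=nq\,W^{O(K/\log K)}$.
\end{proof}

\subsection{Mixture of Markov Chains}
\begin{proof}[Proof of Theorem~\ref{thm:mc}]
View the initial distributions as transitions at time $1$ that ignore the previous state. For $i\in[n]$ and $u,v\in[q]$, let $\G_i^{u,v}$ consist of one vector, which lists the $K$ probabilities of moving from $u$ to $v$ at time $i$. For a list of $r$ such $q\times q$ arrays of families, define
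\[
\Psi=\sum_{u_1,\dots,u_r\in[q]}\sigma_{\G_1^{u_0,u_1}\star\cdots\star\G_r^{u_{r-1},u_r}}(\gamma),\qquad u_0=1.
\]
For the initial list, $\Psi=2\dtv$.

In each round, we compress every family in every array. By Theorem~\ref{thm:tensor}, this changes each summand of $\Psi$ by a factor $e^{\pm\eps'}$. We then merge consecutive arrays in pairs, replacing arrays $j$ and $j+1$ by the array with entries
\[
\biguplus_{v\in[q]}\G_j^{u,v}\star\G_{j+1}^{v,u'},\qquad u,u'\in[q].
\]
Merging preserves $\Psi$ and creates families of size at most $qM^2\le m$. After at most $J$ rounds one array remains, and we evaluate $\Psi$ directly. There are $O(nq^2)$ compressions, each taking time $qM^2W^{O(K/\log K)}$. This proves the first bound.

For the second bound, we use the backward recursion of \cite[Section~4.2]{Fu26} with our coreset. Let $\HH_{n+1}^v=\{\one\}$. For $i=n,\dots,1$ and $u\in[q]$, obtain $\HH_i^u$ by applying Theorem~\ref{thm:core} to $\biguplus_v\G_i^{u,v}\star\HH_{i+1}^v$, with $p=1$ and $\eta=\eps/(8n)$. We have $\sigma_{\{g\}\star\HH}(y)=\sigma_\HH(y\odot g)$. So by induction $\Psi=\sigma_{\HH_1^1}(\gamma)$ is within a factor $(1\pm\eta)^n$, and hence $e^{\pm\eps/4}$, of $2\dtv$. There are $nq$ compressions, each of a family of size $q(Kn/\eps)^{O(K/\log K)}$.
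\end{proof}

\subsection{The Randomized Variant}
\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The exponent $K/\log K$ enters only through Lemma~\ref{lem:measure}. In that lemma, let $\mu'$ instead be the empirical distribution of $O(\delta^{-2}(d\log(1/\delta)+\log(p/\kappa)))$ independent samples from $\mu$. The test functions are bounded by $1$ and are $1$-Lipschitz in $z$. By Hoeffding's inequality and a union bound over a $(\delta/4)$-net of the unit ball, the conclusion holds with probability at least $1-\kappa$.

The two tree algorithms above invoke the lemma $O(nq^2)$ times, so $\kappa=\Theta(1/(nq^2))$ suffices. Every bound $W^{O(K/\log K)}$ then becomes $W^{O(1)}$.
\end{proof}

\section{Barriers to Polynomial Dependence on the Number of Components}
\subsection{Depth-Two Threshold Circuits}
We use the following theorem of Chen and Williams \cite{CW19}. Suppose that the acceptance probability of polynomial-size $\mathsf{MAJ}\circ\mathsf{MAJ}$ circuits on $n$ inputs can be deterministically approximated, to any inverse-polynomial additive error, in time $2^n/n^{\omega(1)}$. Then $\mathsf{NEXP}$ does not have polynomial-size $\mathsf{THR}\circ\mathsf{THR}$ circuits.

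\begin{proof}[Proof of Theorem~\ref{thm:circ}]
A $\mathsf{MAJ}\circ\mathsf{MAJ}$ circuit with $s\ge n$ wires accepts $x\in\{0,1\}^n$ exactly when $G(x)\ge0$, for a function of the form
\[
G(x)=\sum_j\phi_j(\ell_j(x))-t.
\]
Here $\ell_j(x)\in\{0,\dots,s_j\}$ counts the true inputs of the $j$-th bottom gate, $\sum_js_j\le s$, the $\phi_j$ and $t$ are integer-valued, and $|G|=O(s)$. For uniform $x$,
\[
\mathbf{Pr}[G\ge0]=\tfrac12\big(1+\E|G+1|-\E|G|\big).
\]
So additive error $\delta$ follows from estimates of $\E|G|$ and $\E|G+1|$ with relative error $\eps=\Theta(\delta/s)$. We treat $\E|G|$; the other is identical.

By Vandermonde interpolation, $\phi_j(u)=\sum_{b=1}^{s_j+1}c_{j,b}\,b^u$ for $0\le u\le s_j$, with rational $c_{j,b}$ computable in polynomial time. Each function $b^{\ell_j(x)}$ is a positive multiple of a product distribution. Therefore
\[
f(x_0,x)=2^{-n-1}(-1)^{x_0}G(x)
\]
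is an explicit linear combination of $K=O(s)$ product distributions on $\{0,1\}^{n+1}$. Its values sum to zero, so its positive and negative coefficients have the same total $\Gamma$ in absolute value. If $\Gamma=0$ then $G=0$. Otherwise $f=\Gamma(\PP-\QQ)$ for two mixtures $\PP,\QQ$, and $\E|G|=2\Gamma\dtv$.

For $s$ and $1/\delta$ polynomial in $n$, the assumed algorithm takes time $2^{n^{o(1)}}$, and the theorem of Chen and Williams applies.
\end{proof}

\subsection{Deterministic Coresets}
The last step of the next proof is modeled on the use of demi-bits to show hardness of range avoidance \cite{RWZ25}.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
A clause is a pair $(e,\pi)$, where $e$ is a tuple of $k$ distinct variables and $\pi\in\{\pm1\}^k$ is a pattern. An assignment $y\in\{\pm1\}^n$ violates it when $y_e=\pi$. In a random formula the patterns are uniform, independent of each other, and independent of the tuples. Set
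\[
\eta=2^{-k-3}/k,\qquad s=((n+1)/\eta)^c,\qquad m=2^{2k+1}s.
\]

We first give a deterministic rule that assigns patterns to any list of $m$ tuples so that the resulting formula is unsatisfiable. For each pattern $\pi$ in turn, let $E_\pi$ consist of the tuples that have no pattern yet. Compute an $\eta$-coreset of the vectors
\[
g_e=\Big(\sum_{i=1}^k\pi_i\mathbf b_{e_i},\,1\Big)\in\R^{n+1},\qquad e\in E_\pi,
\]
where $\mathbf b_1,\dots,\mathbf b_n$ is the standard basis. Give the pattern $\pi$ to the tuples of nonzero weight. These steps use at most $2^ks=2^{-k-1}m$ tuples. Give all remaining tuples the pattern $\one$.

Fix an assignment $y$. Some $\pi$ satisfies $y_e=\pi$ for at least $2^{-k}m$ tuples, and at least $2^{-k-1}m$ of these lie in $E_\pi$. With $u_e=\sum_i\pi_iy_{e_i}$ we have
\[
4\cdot\one[y_e=\pi]=|k-2-u_e|-|k-u_e|+2.
\]
Each of the three terms is at most $2k$ and has the form $|\ip z{g_e}|$, with $z$ independent of $e$. So the coreset gives total weight at least $2^{-k-1}m-\frac32k\eta m>0$ to tuples with $y_e=\pi$. One of them received the pattern $\pi$, and $y$ violates that clause.

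Now take $m$ disjoint groups of $T=\lfloor n^{2c+1}/m\rfloor$ clauses from the random formula. A certificate selects one clause from each group so that the selected patterns are exactly those that the rule assigns to the selected tuples. This can be checked in polynomial time, and it proves unsatisfiability.

Condition on the tuples, and let $X$ be the number of certificates. Then $\E X=T^m2^{-km}$. Two selections that agree in exactly $a$ groups are both certificates with probability at most $2^{-k(2m-a)}$. For fixed $k$, the number $m^2$ is at most a constant times $n^{2c}$, so $m/T\to0$ and
\[
\frac{\E X^2}{(\E X)^2}\le\Big(1+\frac{2^k-1}T\Big)^m=1+o(1).
\]
Hence $X>0$ with probability $1-o(1)$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:sep} and~\ref{lem:fluct}}\label{app}
Let $\Omega_j$ be the index set of $\G_j$, and let $R_{k,j}$ be the distribution on $\Omega_j$ given by the $k$-th coordinate of $\G_j$. For nonempty $C\subseteq[K]$ put
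\[
f_C=\sum_{k\in C}\gamma_k\bigotimes_{j=1}^rR_{k,j},\qquad\text{so that}\qquad\|f_C\|_1=\sigma_\G(\gamma_C).
\]
The coefficients $\gamma_k$ may be far larger than $\|f_C\|_1$. We first rewrite $f_C$ with coefficients that are controlled by its norm. The idea of splitting off the common part of the marginals comes from coupling arguments such as those of \cite{FGJW23,FFYZ26}.

\begin{lemma}[Expansion]\label{lem:exp}
We can write $f_C=\sum_\pi c_\pi\bigotimes_j\mu_{\pi,j}$ with at most $(rm+1)^{|C|-1}\le H$ terms and with
\[
\sum_\pi|c_\pi|\le(2r+1)^{|C|-1}\|f_C\|_1\le H\|f_C\|_1.
\]
For each term $\pi$ there are $k(\pi)\in C$ and a set $J_\pi\subseteq[r]$ of size at most $|C|-1$ such that $\mu_{\pi,j}$ is a unit point mass for $j\in J_\pi$, and
\[
\min_{l\in C}R_{l,j}\le\mu_{\pi,j}\le R_{k(\pi),j}\qquad\text{pointwise, for }j\notin J_\pi.
\]
\end{lemma}

\begin{proof}
We use induction on $|C|$, for all $r\ge0$ and all coefficients. The case $|C|=1$ is immediate. Otherwise let $\kappa_j=\min_{k\in C}R_{k,j}$, and let $\one_v$ denote the point mass at $v$. Telescoping each product gives
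\[
f_C=\Big(\sum_{k\in C}\gamma_k\Big)\bigotimes_j\kappa_j+\sum_{j=1}^r\sum_{v\in\Omega_j}\Big(\bigotimes_{i<j}\kappa_i\Big)\otimes\one_v\otimes f_{j,v},
\]
where
\[
f_{j,v}=\sum_{k\in C}\gamma_k\big(R_{k,j}(v)-\kappa_j(v)\big)\bigotimes_{i>j}R_{k,i}.
\]
Let $f_{\ge j}$ be the marginal of $f_C$ on coordinates $j,\dots,r$. Its $\ell_1$ norm is at most $\|f_C\|_1$. Since $f_{j,v}=f_{\ge j}(v,\cdot)-\kappa_j(v)f_{\ge j+1}$, we get $\sum_v\|f_{j,v}\|_1\le2\|f_C\|_1$. Also $|\sum_{k\in C}\gamma_k|\le\|f_C\|_1$.

In each $f_{j,v}$ at least one coefficient vanishes, so we can expand it by induction with one component fewer. The resulting terms have the required form. Their number is at most $1+rm(rm+1)^{|C|-2}$. Their coefficients sum in absolute value to at most $(1+2r(2r+1)^{|C|-2})\|f_C\|_1$. Both bounds are at most those claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
The upper bound is the triangle inequality. For the lower bound, take distinct clusters $C,C'$ and terms $\pi,\pi'$ of their expansions. The affinity $\sum_v\sqrt{\mu_{\pi,j}(v)\mu_{\pi',j}(v)}$ is always at most $1$. For $j\notin J_\pi\cup J_{\pi'}$ it is at most $1-\frac12\rho_j(k(\pi),k(\pi'))$. Since $\rho_j\le2$, the product of the affinities over all $j$ is at most $e^{2K-\theta/2}$.

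By Lemma~\ref{lem:exp} and Cauchy--Schwarz, $\sum_\pi\sqrt{|c_\pi|}\le H\sqrt{\|f_C\|_1}$. Subadditivity of the square root now gives
\[
\sum_x\sqrt{|f_C(x)f_{C'}(x)|}\le H^2e^{2K-\theta/2}\sqrt{\|f_C\|_1\|f_{C'}\|_1}=\frac\eps{4K}\sqrt{\|f_C\|_1\|f_{C'}\|_1}.
\]
For real numbers $b_C$, comparison with the largest $|b_C|$ shows that
\[
\sum_C|b_C|-\Big|\sum_Cb_C\Big|\le\sum_{C\ne C'}\sqrt{|b_Cb_{C'}|},
\]
where the right-hand sum is over ordered pairs. Apply this with $b_C=f_C(x)$ and sum over $x$. There are at most $K$ clusters, so
\[
\sum_C\|f_C\|_1-\sigma_\G(\gamma)\le\frac\eps4\sum_C\|f_C\|_1.
\]
The lemma follows from $1-\eps/4\ge e^{-\eps/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
Let $\nu_j$ be the reference distribution \eqref{eq:nu} of $\G_j$ and $U_j$. Put $\nu=\bigotimes_j\nu_j$ and $F=f_C/\nu$. Expectations and norms of $F$ are taken with respect to $\nu$, so $\|F\|_1=\sigma_\G(\gamma_C)$. Let $\E_j$ average over coordinate $j$. Since $\psi$ is positively homogeneous of degree one,
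\[
\mathcal F_j=\E\,\psi(\E_jF,\ F-\E_jF).
\]
If $F=0$ there is nothing to prove, so we normalize to $\|F\|_1=1$.

Let $F=\sum_dF^{=d}$ be the orthogonal (Efron--Stein) decomposition by degree \cite[Chapter~8]{OD14}. Write
\[
T_\lambda F=\sum_d\lambda^dF^{=d},\qquad
\LL F=\sum_j(F-\E_jF)=\sum_dd\,F^{=d}.
\]
The operator $T_\lambda$ is the tensor product of the maps $\varphi\mapsto\E\varphi+\lambda(\varphi-\E\varphi)$. It is an $L_1$ contraction for $\lambda\in[0,1]$.

\medskip\noindent\emph{Step 1: $\|T_2F\|_2\le e^B$, where $B=2\ln H+8K^2a+4K$.}
Let $v_j=\sum_{k\in U_j}\E(R_{k,j}/\nu_j-1)^2$. Fix $j$ and drop it from the notation. Let $\bar R$ be the average of the $R_k$ over $k\in U$, and let $u$ be the uniform distribution on $\Omega_j$. We have $R_k-\nu=(R_k-\bar R)+\tau(\bar R-u)$ and $\nu\ge\max\{\bar R/2,\tau u\}$. Hence, pointwise and with $0/0=0$,
\[
\frac{(R_k-\nu)^2}\nu\le\frac{4(R_k-\bar R)^2}{\bar R}+4\tau^2\bar R+2\tau u.
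\]
For distinct $k,l\in U$ we have $(\sqrt{R_k}+\sqrt{R_l})^2\le2|U|\bar R$, and so
\[
\sum_{k\in U}(R_k-\bar R)^2=\frac1{|U|}\sum_{k<l}(R_k-R_l)^2\le2\bar R\sum_{k<l}\big(\sqrt{R_k}-\sqrt{R_l}\big)^2.
\]
Therefore $v_j\le4K^2\max_{k,l\in U_j}\rho_j(k,l)+4K\tau$, and $\sum_jv_j\le4K^2a+2K$.

Consider a factor $\varphi=\mu_{\pi,j}/\nu_j$ from Lemma~\ref{lem:exp}. It satisfies $\|T_2\varphi\|_2^2=(\E\varphi)^2+4\operatorname{Var}\varphi$. For $j\in J_\pi$, this is at most $4\E\varphi^2\le8nm$ by \eqref{eq:nu}. For $j\notin J_\pi$, we have $0\le\E\varphi\le1$ and $|\varphi-1|\le\max_{k\in C}|R_{k,j}/\nu_j-1|$, so it is at most $1+4v_j$. Summing over the expansion gives
\[
\|T_2F\|_2\le H\,(8nm)^{K/2}\exp\Big(2\sum_jv_j\Big)\le e^B.
\]
In particular, $\|F\|_2\le e^B$ and $\|\LL F\|_2\le e^B$.

\medskip\noindent\emph{Step 2: $\|\LL F\|_1\le4D^2+1$, where $D=\lceil3B\rceil$.}
Let $G=\sum_{d\le D}F^{=d}$. For $d>D$ we have $d2^{-d}\le2^{-d/2}\le e^{-B}$. Step~1 then gives $\|F-G\|_2\le\|\LL(F-G)\|_2\le1$, so $\|G\|_1\le2$.

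We bound $\|\LL G\|_1$ by an argument used for $L_1$ influences in \cite{FHKL16}. The function
\[
P(\lambda)=\E\big[\operatorname{sign}(\LL G)\,T_\lambda G\big]
\]
is a polynomial of degree at most $D$, and $|P|\le2$ on $[0,1]$. Markov's inequality on this interval states that $|P'(1)|\le2D^2\max_{[0,1]}|P|$. Since $P'(1)=\|\LL G\|_1$, the claim follows.

\medskip\noindent\emph{Step 3: from $\LL F$ to the fluctuations.}
Let $\phi$ be a convex function with $\phi'(t)=\operatorname{sign}(t)\ln(1+n|t|)$, so that $\phi''(t)=1/(1/n+|t|)$. Taylor's theorem gives
\[
\phi(t+Y)-\phi(t)-\phi'(t)Y\ge\frac{Y^2}{2(1/n+|t|+|Y|)}\ge\frac12\Big(\psi(t,Y)-\frac1n\Big).
\]
Substitute $t=\E_jF$ and $Y=F-\E_jF$. The linear term has mean zero. Using convexity once more,
\[
\mathcal F_j\le\frac1n+2\,\E\big[\phi(F)-\phi(\E_jF)\big]\le\frac1n+2\,\E\big[\phi'(F)(F-\E_jF)\big].
\]
Summing over $j\le r\le n$ gives $\sum_j\mathcal F_j\le1+2\,\E[\phi'(F)\LL F]$.

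Finally, $1+n|t|\le(1+ne^{2B})(1+e^{-2B}|t|)$, so $|\phi'(t)|\le\ln(1+ne^{2B})+e^{-2B}|t|$. By Steps~1 and~2, and because $B\ge\ln n$,
\[
\sum_j\mathcal F_j\le1+2\ln(1+ne^{2B})\,\|\LL F\|_1+2e^{-2B}\|F\|_2\|\LL F\|_2=O(B^3).
\]
Since $B=O(K^2a+K\ln(3nm))$, this proves the lemma.
\end{proof}

\end{document}
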